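\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Complete and proper harmonic maps with prescribed coordinates]{Complete and proper harmonic maps into $\R^n$ with prescribed coordinates and Hopf differential}
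\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an open Riemann surface, $h:M\to\R^{n-2}$ a non-constant harmonic map and $\Hg$ a holomorphic quadratic differential on $M$. We add two coordinates to $h$ so as to obtain a harmonic map $X:M\to\R^n$, with Hopf differential $\Hg$, that sends every divergent path to a path of infinite length. Only weak completeness was known. The map $X$ can be chosen almost proper if $h$ is unbounded on every end, and proper if $h$ is almost proper. We also obtain the following.
\begin{itemize}
\item For $n\geq5$ and generic $h$, the map $X$ can be chosen to be a proper embedding, whatever $\Hg$ is.
\item When $\Hg$ has finitely many zeros, we determine exactly when $X$ can be a complete immersion.
\item If only $n-3$ coordinates are prescribed, there is always a proper immersion whose metric dominates any given one. The number $n-3$ is optimal.
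\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with harmonic maps $X=(X_1,\dots,X_n):M\to\R^n$, $n\geq 3$, on an open Riemann surface $M$, whose Hopf differential $Q_X=\sum_j(\partial X_j)^2$ and last coordinates are given in advance. Given a harmonic map $h:M\to\R^{n-2}$ and a holomorphic quadratic differential $\Hg$, we call $X$ an \emph{extension} of $(h,\Hg)$ if $(X_3,\dots,X_n)=h$ and $Q_X=\Hg$.

Alarc\'on, Fern\'andez and L\'opez \cite[Theorem A]{AFL} proved that, for non-constant $h$, there is an extension which is \emph{weakly complete}, meaning that the conformal metric $|\partial X|^2=\sum_j|\partial X_j|^2$ is complete. Under the same hypotheses we prove the following (see Corollary \ref{co:A}).

\begin{quote}
{\bf Theorem A.} {\em If $h$ is non-constant, then $(h,\Hg)$ has a complete extension $X$ with $\partial X$ nowhere zero. It can be chosen so that all of the following hold.
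\begin{enumerate}[\rm (i)]
\item If $\Hg\neq Q_h$, the planar map $(X_1,X_2)$ is already complete, and it has any prescribed flux.
\item If $M$ has only one end, $X$ has no finite asymptotic value.
\item If $h$ is unbounded on every end of $M$, then $X$ is almost proper.
\item If $h$ is almost proper, then $X$ is proper.
\item If $\Sigma=\{|\Hg-Q_h|+|\partial h|^2=|\Hg|\}$ is discrete, $X$ is an immersion.
\item If $\{(p,p'):p\neq p',\ h(p)=h(p')\}$ has dimension at most one, $X$ is injective.
\end{enumerate}}
\end{quote}

A map is \emph{complete} if it sends divergent paths to paths of infinite length. It is \emph{almost proper} if preimages of compact sets have compact components. Thus
\[
\text{proper}\ \Rightarrow\ \text{almost proper}\ \Rightarrow\ \text{complete}\ \Rightarrow\ \text{weakly complete}.
\]
The last implication cannot be reversed, even for immersions \cite{AL2}. The hypothesis in (iii) cannot be omitted, and it does not suffice for properness (Section \ref{sec:ex}). For a generic $h$ and every $\Hg$, Theorem A gives a proper extension when $n\geq4$ and a properly embedded one when $n\geq5$ (Corollary \ref{co:generic}).

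Most earlier work concerns $\Hg=0$. In that case $\Sigma$ is discrete, immersed extensions are conformal minimal immersions, and the two notions of completeness agree. Complete minimal surfaces with $n-2$ prescribed coordinates were found in \cite{AFL0,AFL}; see \cite{AC,Book} for later versions with approximation and interpolation. With no coordinate prescribed, proper minimal surfaces of any conformal type exist \cite{AL1}, they can be embedded when $n\geq 5$ \cite{AFoL}, and almost proper ones are generic \cite{AL4}. With no control of the Hopf differential, Alarc\'on and L\'opez constructed complete harmonic graphs over the disc \cite{AL2}, and extended any simple almost proper holomorphic function to a proper harmonic embedding in $\R^4$ \cite{AL3}. We know of no previous improvement of \cite[Theorem A]{AFL} for general $\Hg$, and (ii)--(iv) appear to be new even for $\Hg=0$.

For $\Hg\neq0$, the extensions in \cite{AFL} are shown to be immersions only when $h$ is one. There are real obstructions here, and we identify them for a large class of data (see Corollary \ref{co:B}).

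\begin{quote}
{\bf Theorem B.} {\em Let $h$ be non-constant and let $\Hg$ have finitely many zeros. Then $(h,\Hg)$ extends to a complete harmonic immersion if and only if we are not in the following situation: $h(M)$ lies in a line, $\Hg=cQ_h$ for a constant $c>1$, and $(M,h)$ is not the plane $\C$ with a real affine map.}
\end{quote}

The statement fails for differentials with infinitely many zeros (Proposition \ref{pr:wp}). All obstructions, to immersivity and to properness, disappear if one more coordinate is left free (see Corollary \ref{co:C}).

\begin{quote}
{\bf Theorem C.} {\em Let $g:M\to\R^{n-3}$ be harmonic (no datum if $n=3$), $\Hg$ a holomorphic quadratic differential, $\mu$ a Riemannian metric and $\epsilon$ a positive continuous function on $M$. There is a harmonic immersion $X=(X_1,X_2,X_3,g):M\to\R^n$ with $Q_X=\Hg$ such that $(X_1,X_2)$ is proper, the metric induced by $X$ is at least $\mu$, and $|\Hg|\leq\epsilon|\partial X|^2$.}
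\end{quote}

In particular, every holomorphic quadratic differential on $M$ is the Hopf differential of a proper harmonic immersion in $\R^3$ that is quasiconformal, with dilatation as close to $1$ as desired. For $n=3$ and $\Hg=0$, and without the bound on the metric, Theorem C is due to Alarc\'on and L\'opez \cite{AL1}.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:ap} contains the approximation tools. They rest on the L\'opez--Ros deformation \cite{LR} and on the method of correcting periods used in \cite{AL1,AFL,AC}. Theorems A, B and C are proved in Section \ref{sec:main}. The first two come from a single statement, Theorem \ref{th:main}. Its main new feature is that the Jacobian of $(X_1,X_2)$ is kept positive along a non-compact graph while completeness is being achieved. Section \ref{sec:ex} contains the counterexamples.

\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is a connected open Riemann surface and $\tau$ is a fixed holomorphic $1$-form on $M$ without zeros. A \emph{region} is a compact subsurface with piecewise smooth boundary, possibly empty or disconnected. A \emph{hole} of a closed set $Z\subset M$ is a relatively compact component of $M\setminus Z$. A compact set without holes is \emph{Runge}. A map is \emph{unbounded on every end} if it is unbounded on each component of the complement of each Runge compact set.

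A \emph{graph} is the union of a closed discrete set of vertices and a locally finite family of edges. Edges are compact $C^1$ Jordan arcs, smooth off their end points, which join two vertices and are otherwise disjoint from the rest of the graph. Isolated vertices are allowed. A closed semianalytic subset of $M$ with empty interior is a graph (see \cite{BM}).

\begin{definition}
A non-empty Runge compact set $S=D\cup C$ is \emph{admissible} if $D$ is a region and $C$ is a finite graph that meets $D$ only at vertices lying in $\partial D$.
\end{definition}

We use the following classical facts about an open Riemann surface $W$ (see \cite{Fo} and \cite[Chapter 1]{Book}). A continuous function on a Runge compact set, holomorphic in its interior, is a uniform limit of functions in $\Oc(W)$ (Mergelyan--Bishop). There are holomorphic $1$-forms on $W$ with any given effective divisor, and others with any given periods. Every continuous map $W\to\C\setminus\{0\}$ is homotopic to a holomorphic one.

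\subsection{Harmonic maps and their extensions}

The \emph{flux} of a harmonic map $X$ is the homomorphism $\gamma\mapsto\im\int_\gamma\partial X$ on $H_1(M,\Z)$. Since $dX=2\re\partial X$, every tangent vector $v$ satisfies
\begin{equation}\label{eq:metric}
|dX(v)|^2=2|\partial X(v)|^2+2\re Q_X(v).
\end{equation}
So $X$ has rank two exactly where $|Q_X|<|\partial X|^2$.

Write $X=(f,h)$ with $f=X_1+iX_2$. Then $df=\alpha+\bar\beta$, where $\alpha=\partial X_1+i\partial X_2$ and $\beta=\partial X_1-i\partial X_2$ are holomorphic. The map $X$ is an extension of $(h,\Hg)$ if and only if
\[
\alpha\beta=\Theta,\qquad\text{where }\Theta:=\Hg-Q_h.
\]
In this case $|df|^2=|\alpha|^2+|\beta|^2+2\re\Theta$, and therefore
\begin{equation}\label{eq:lower}
|df|\geq|\alpha|-|\beta|,\qquad |df|\geq2|\re\sqrt\Theta|.
\end{equation}
Moreover
\[
|\partial X|^2-|\Hg|=\tfrac12(|\alpha|-|\beta|)^2+\big(|\Theta|+|\partial h|^2-|\Hg|\big).
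\]
The last bracket is non-negative and vanishes exactly on the set $\Sigma$ of Theorem A. Hence
\begin{equation}\label{eq:imm}
X\text{ is an immersion}\iff|\alpha|\neq|\beta|\text{ at every point of }\Sigma.
\end{equation}

\begin{lemma}\label{le:sigma}
Let $h$ be non-constant. Then $\Sigma=M$ if and only if $h(M)$ lies in a line and $\Hg=cQ_h$ for a constant $c\geq1$. Otherwise $\Sigma$ is a graph, and it has finitely many holes if $\Hg$ has finitely many zeros.
\end{lemma}

\begin{proof}
The set $\Sigma$ is where the summands of $\Hg=\Theta+\sum_j(\partial h_j)^2$ lie on a common closed ray from the origin. It is closed and semianalytic. If it has an interior point, all the summands are non-negative constant multiples of one of them. This is equivalent to the stated condition, and it implies $\Sigma=M$. Otherwise $\Sigma$ is a graph.

In the latter case, suppose that the closure of some hole contains no zero of $\Hg$. The functions $\Theta/\Hg$ and $(\partial h_j)^2/\Hg$ are holomorphic on that closure and take values in $[0,1]$ on its boundary. So they are non-negative constants and $\Sigma=M$, a contradiction. Each zero of $\Hg$ lies in the closure of only finitely many components of $M\setminus\Sigma$, and the lemma follows.
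\end{proof}

\section{The Approximation Lemma}\label{sec:ap}

In this section we fix a holomorphic quadratic differential $\Theta$ on $M$ and a harmonic map $f_0:M\to\C$, with $f_0=0$ if $\Theta\equiv0$. Write $df_0=a+\bar b$ with $a,b$ holomorphic. The only role of $f_0$ is to carry the flux.

\begin{definition}
A \emph{solution} on an admissible set $S=D\cup C$ is a quadruple $(\alpha,\beta,F,G)$ of two continuous $(1,0)$-forms and two continuous functions on $S$ such that:
\begin{itemize}
\item their restrictions to $D$ extend holomorphically to a neighborhood of $D$;
\item $\alpha\beta=\Theta$, and $dF=\alpha-a$, $dG=\beta-b$ on $D$ and along the edges;
\item $\alpha$ has finitely many zeros, none of them on $C$;
\item if $\Theta\not\equiv0$, then $\beta/\alpha$ is non-constant on each edge and on each component of $D$; if $\Theta\equiv0$, then $G=0$.
\end{itemize}
Solutions on $M$ are defined likewise, with $D=M$ and with $\alpha\not\equiv0$ in place of the third condition.
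\end{definition}

To a solution we attach the map $f=f_0+F+\bar G$. For a solution on $M$ it is harmonic, satisfies $df=\alpha+\bar\beta$, and has the flux of $f_0$.

The first lemma is an explicit instance of Gromov's convex integration \cite{Gr}. Its last assertion is what will allow us to construct immersions.

\begin{lemma}\label{le:edge}
Let $\alpha^0$ be a continuous $(1,0)$-form without zeros along an edge $e$. Let $x,y\in\C$, with $y=0$ if $\Theta\equiv0$. There is a continuous $(1,0)$-form $\alpha$ without zeros along $e$, equal to $\alpha^0$ at the end points, such that
\[
\int_e\alpha=x,\qquad\int_e\Theta/\alpha=y,
\]
and such that $\Theta/\alpha^2$ is non-constant if $\Theta\not\equiv0$. If $y=0$, we can also ensure $|\alpha|\geq|\alpha^0|$ on $e$.
\end{lemma}

\begin{proof}
Assume $\Theta\not\equiv0$. Parametrize $e$ by $[0,1]$ and write $\alpha^0=A\,dt$ and $\Theta/\alpha^0=B\,dt$. Choose continuous complex functions $\chi_1,\chi_2$ with disjoint compact supports in $(0,1)$ and $\int\chi_1A=\int\chi_2B=1$. Take $\Lambda>0$ with $e^{-\Lambda}(|x|+1)\max|\chi_1|<\Lambda$. Let $\lambda:[0,1]\to[0,\Lambda]$ be continuous, zero at $0$ and $1$, and equal to $\Lambda$ on both supports. Let $\theta_k$ be the continuous function that equals $2\pi kt$ on $[0,1-1/k]$, is affine on $[1-1/k,1]$ and vanishes at $1$. For $s\in\C^2$ put
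\[
u_{k,s}=\lambda+i\theta_k+s_1e^{-\Lambda}\chi_1e^{-i\theta_k}-s_2e^{\Lambda}\chi_2e^{i\theta_k},\qquad
\Pc_k(s)=\Big(\int_0^1e^{u_{k,s}}A,\int_0^1e^{-u_{k,s}}B\Big).
\]
Expand $e^{u_{k,s}}$ and $e^{-u_{k,s}}$ in powers of $e^{i\theta_k}$. As $\chi_1\chi_2=0$, the terms of order zero are $s_1\chi_1$ and $s_2\chi_2$. By the Riemann--Lebesgue lemma, the holomorphic maps $\Pc_k$ converge to the identity locally uniformly. So for large $k$ there are points $s^k\to(x,y)$ at which $\Pc_k=(x,y)$ and $d\Pc_k$ is invertible.

Set $\alpha=\exp(u_{k,s^k})\alpha^0$. If $\Theta/\alpha^2$ were a constant $\kappa$, the image of $d\Pc_k$ at $s^k$ would lie in the line spanned by $(1,-\kappa)$, which is impossible. If $y=0$, then $s_2^k\to0$, and the choice of $\Lambda$ gives $\re u_{k,s^k}\geq0$ for large $k$. When $\Theta\equiv0$, omit $s_2$ and the second component of $\Pc_k$.
\end{proof}

\begin{lemma}[Approximation Lemma]\label{le:ap}
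Let $(\alpha,\beta,F,G)$ be a solution on an admissible set $S=D\cup C$. Let $V$ be a finite set consisting of points of $D$ and vertices of $C$. Then the solution is a uniform limit on $S$ of solutions $(\tilde\alpha,\tilde\beta,\tilde F,\tilde G)$ on $M$ such that $(\tilde F,\tilde G)=(F,G)$ on $V$ and the divisor of $\tilde\alpha$ on $M$ equals that of $\alpha$ on $D$.
\end{lemma}

\begin{proof}
We treat the case $\Theta\not\equiv0$. If $\Theta\equiv0$, delete all integrals involving $\beta$.

It suffices to find the approximating solutions on an arbitrary connected Runge region $R$ with $S\subset R^\circ$. Indeed, we can then iterate along an exhaustion of $M$. If the errors decrease fast enough, the limit has $\tilde\beta/\tilde\alpha$ non-constant, and it has the right divisor by Hurwitz's theorem.

Let $W$ be the union of $R$ and an open collar. Since $S$ has no holes, we can attach finitely many edges to it so that it becomes a deformation retract of $W$ other than a point. We attach them at vertices, or at points of $\partial D$ where $\alpha\neq0$. Lemma \ref{le:edge} extends the solution to the new edges. So we may assume that $S$ is such a retract.

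Choose a finite graph $C'\subset S$, with $\ell\geq1$ edges, that is a deformation retract of $S$ and has the points of $V$ among its vertices. We require each of its edges to be an edge of $C$ or an arc in $D$. Then $C'$ is Runge in $W$, and $\alpha,\beta$ are linearly independent on each of its edges $e$. Using functions supported in single edges, we see that
\begin{equation}\label{eq:L}
v\longmapsto\Big(\int_ev\alpha,\ -\int_ev\beta\Big)_{e}\in\C^{2\ell}
\end{equation}
is surjective on the continuous functions on $C'$. By Mergelyan--Bishop it is surjective on $\Oc(W)$. Fix $v_1,\dots,v_{2\ell}\in\Oc(W)$ that are mapped to a basis.

Let $\omega$ be a holomorphic $1$-form on $W$ with the divisor of $\alpha$. Then $\Theta/\omega$ is holomorphic. Multiplying $\omega$ by a zero-free holomorphic function in a suitable homotopy class, we get $\alpha=e^u\omega$, with $u$ continuous on $S$ and holomorphic in $S^\circ$. Take $u_k\in\Oc(W)$ converging to $u$ uniformly on $S$, and put
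\[
\alpha_{k,s}=\exp\Big(u_k+\sum_j s_jv_j\Big)\omega,\qquad\beta_{k,s}=\Theta/\alpha_{k,s},\qquad s\in\C^{2\ell}.
\]
The holomorphic maps $s\mapsto\big(\int_e(\alpha_{k,s}-\alpha),\int_e(\beta_{k,s}-\beta)\big)_e$ converge locally uniformly to a map that vanishes at $0$ and has invertible differential there. So, for large $k$, they have zeros $s^k\to0$.

The forms $\alpha_{k,s^k}-a$ and $\beta_{k,s^k}-b$ are then exact on $W$. Normalize their primitives to agree with $F$ and $G$ at one vertex of $C'$. They then agree with $F$ and $G$ at all vertices, and converge to them uniformly on $S$.
\end{proof}

Applying the lemma to a finite set gives the following.
\begin{enumerate}
\item[$(*)$] For any finite $V\subset M$ there is a solution $(\alpha^*,\beta^*,F^*,G^*)$ on $M$ such that $\alpha^*$ has no zeros, and $|\alpha^*|>|\beta^*|$ and $G^*=0$ on $V$.
\end{enumerate}

The next lemma adapts the general position argument of \cite{AFoL}.

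\begin{lemma}\label{le:gp}
Let $\Delta\subset M\times M$ be a compact set that misses the diagonal and is contained in countably many smooth arcs. Any solution on $M$ with $\alpha$ zero-free is a locally uniform limit of solutions of the same kind that satisfy $f(p)\neq f(p')$ for all $(p,p')\in\Delta$.
\end{lemma}

\begin{proof}
Take $R$ and $W$ as above, with $R$ arbitrarily large and $\Delta\subset R^\circ\times R^\circ$. Again we omit $\beta$ if $\Theta\equiv0$. For $v\in\Oc(W)$, let $\Pi(v)$ be the vector of periods of $e^v\alpha-a$ and $e^{-v}\beta-b$ on a homology basis of $W$. For $(p,p')\in\Delta$, the surjectivity of \eqref{eq:L} with $S=R$ and $V=\{p,p'\}$ shows that
\[
v\mapsto\Big(\Pi(v),\int_p^{p'}e^v\alpha,\int_p^{p'}e^{-v}\beta\Big)
\]
has surjective differential at $0$. This holds for any choice of the path. By compactness, it remains true on one finite-dimensional subspace of $\Oc(W)$ for all $(p,p')\in\Delta$.

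Near $0$, the zero set of $\Pi$ in this subspace is a manifold $Z$. Each $v\in Z$ gives a solution on $R$, with primitives normalized at a base point, and hence a map $f_v$. After shrinking $Z$, the map $Z\ni v\mapsto f_v(p')-f_v(p)\in\C$ is a submersion for all $(p,p')$ near $\Delta$. Arcs have dimension $1<2$, so by Sard's theorem almost every $v\in Z$ satisfies $f_v(p)\neq f_v(p')$ on $\Delta$. Choose such a $v$ close to $0$ and apply Lemma \ref{le:ap} on $R$.
\end{proof}

\section{Main Results}\label{sec:main}

We begin with a variant of the Jorge--Xavier labyrinth \cite{JX}. The union of the usual labyrinth with a graph crossing it has holes, so we use instead a collar from which a few long channels have been removed.

Let $\Gamma$ be a graph and $\Xi\not\equiv0$ a holomorphic quadratic differential. Let $K$ be a smooth region \emph{transverse} to $\Gamma$, that is, $\partial K$ contains no vertex and crosses the edges transversally. Take a thin outer collar $\partial K\times[0,4)$ that meets $\Gamma$ exactly in $(\Gamma\cap\partial K)\times[0,4)$ and contains no zero of $\Xi$ off $\partial K$. Put $\Ac=\partial K\times[1,2]$.

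\begin{lemma}\label{le:lab}
There are $\delta>0$ and a finite union $L$ of disjoint closed discs, with $\Gamma\cap\Ac\subset L\subset\Ac$, such that:
\begin{enumerate}[\rm (L1)]
\item $(I\times(0,4))\setminus L$ is connected for each component $I$ of $\partial K\setminus\Gamma$;
\item every path $\gamma$ in $\Ac$ from $\partial K\times\{1\}$ to $\partial K\times\{2\}$ either satisfies $\int_\gamma|\re\sqrt\Xi|>1$, or has a subpath in $L$ of $|\tau|$-length at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $I$ choose a smooth Jordan arc in $I\times[1,2]$ that goes from $I\times\{1\}$ to $I\times\{2\}$ and meets these only at its end points, transversally. By making it zigzag across the foliation $\re\sqrt\Xi=0$, we arrange that $\int|\re\sqrt\Xi|>1$ along it. Thicken it to a rectangle in $I\times[1,2]$ with coordinates $(t,s)\in[0,1]\times[-1,1]$. The arc is $\{s=0\}$, and the rectangle meets $\partial\Ac$ exactly in the sides $t=0$ and $t=1$.

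On the rectangle $|\re\sqrt\Xi|=|d\xi|$ for a smooth function $\xi$. So there are $0=t_0<\dots<t_r=1$ and $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:var}
\sum_{k=1}^r|\xi(t_k,s_k)-\xi(t_{k-1},s_{k-1})|>1\quad\text{whenever all }|s_k|\leq2\eta.
\end{equation}
Let $L$ be $\Ac$ minus the channels $\{|s|<\eta\}$, one for each $I$. Then (L1) is clear.

Let $\gamma$ be as in (L2). If it stays in one of the sets $\{|s|\leq2\eta\}$, then \eqref{eq:var} gives the first alternative. If not, either $\gamma\subset L$, or $\gamma$ crosses one of the bands $\{\eta\leq\pm s\leq2\eta\}\subset L$ from side to side. In both cases it has a subpath in $L$ whose length is bounded below independently of $\gamma$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Theta$ and $f_0$ be as in Section \ref{sec:ap}, let $\Xi\not\equiv0$ be a holomorphic quadratic differential, and let $\Gamma$ be a graph with finitely many holes. If $\Gamma$ has edges, assume $f_0=0$. Then there is a solution on $M$ such that:
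\begin{enumerate}[\rm (T1)]
\item $\alpha$ has no zeros, and $|\alpha|>|\beta|$ on $\Gamma$;
\item $\int_\gamma(|df|+|\re\sqrt\Xi|)=\infty$ for every divergent path $\gamma$.
\end{enumerate}
Suppose that $\Gamma$ is discrete. Let $K_1\Subset K_2\Subset\cdots$ be an exhaustion of $M$ by smooth connected regions with $\partial K_j\cap\Gamma=\emptyset$, and let $E_j\subset K_{j+1}^\circ\setminus K_j$ be regions such that $K_j\cup E_j$ is Runge. Let $\Delta$ be a countable union of compact sets $\Delta_j$ as in Lemma \ref{le:gp}. Then we can also ensure:
\begin{enumerate}[\rm (T1)]\setcounter{enumi}{2}
\item $|f|>j$ on $E_j$ for all $j$;
\item $f(p)\neq f(p')$ for all $(p,p')\in\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ has edges. Put $E_j=\Delta_j=\emptyset$. We need an exhaustion by smooth connected regions $K_j$, transverse to $\Gamma$, such that $K_j\cup\Gamma$ has no holes. Take any large smooth connected region $K$ that is transverse to $\Gamma$ and contains the holes of $\Gamma$. Each hole of $K\cup\Gamma$ borders a component of $\partial K\setminus\Gamma$, so there are finitely many of them. Add their closures to $K$. Then pass to a thin smooth regular neighborhood whose boundary crosses, once and transversally, each arc of $\Gamma$ issuing from the enlarged set. This only removes a collar from the complement, so it creates no holes. Such regions form the required exhaustion.

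In both cases, $Z_j=K_j\cup E_j\cup\Gamma$ has no holes. Apply Lemma \ref{le:lab} in a collar of $K_j$ contained in $K_{j+1}^\circ\setminus E_j$, obtaining $\Ac_j$, $L_j$ and $\delta_j$. Subdivide $\Gamma$ so that its points on all the curves $\partial K_j$ and $\partial\Ac_j$ are vertices. Let $V_j$ be the set of vertices in $K_j$.

We construct solutions $(\alpha_j,\beta_j,F_j,G_j)$ on $M$ such that
\begin{enumerate}
\item[(a$_j$)] $\alpha_j$ has no zeros, and $|\alpha_j|>|\beta_j|$ on $\Gamma\cap K_j$;
\item[(b$_j$)] if $\Gamma$ has edges, $G_j=0$ on $V_j$.
\end{enumerate}
For $j=1$ use $(*)$ with $V=V_1$. If $\Gamma$ has edges, replace that solution by $(\lambda\alpha^*,\beta^*/\lambda,\lambda F^*,G^*/\lambda)$ with $\lambda>0$ large. This is again a solution because $f_0=0$.

Suppose that the $j$-th solution is given, and let
\[
S=K_j\cup E_j\cup L_j\cup(\Gamma\cap K_{j+1}).
\]
By (L1), removing $L_j$ disconnects no component of $M\setminus Z_j$. Hence $Z_j\cup L_j$ has no holes. Its complement is dense in $M\setminus S$, so $S$ is Runge, and therefore admissible. Take the solution $(*)$ for $V=V_{j+1}$, and define a solution on $S$ as follows.
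\begin{itemize}
\item On $K_j$, use the $j$-th solution.
\item On $E_j$, and at the points of $V_{j+1}$ outside $K_j\cup L_j$, use $(\alpha^*,\beta^*,F^*+c,G^*)$. The constant $c$ is so large that $|f|>j$ on $E_j$.
\item On $L_j$, put $\alpha=\lambda\alpha^*$ and $\beta=\beta^*/\lambda$, with $\lambda$ so large that $|\alpha|-|\beta|>|\tau|/\delta_j$. Primitives $F,G$ exist because $L_j$ consists of discs. If $f_0=0$, take $G=G^*/\lambda$.
\item It remains to treat the edges of $\Gamma\cap K_{j+1}$ not contained in $K_j\cup L_j$. If there are any, then $a=b=0$, and at their end points we already have $G=0$ and $|\alpha|^2>|\Theta|$. Along each such edge, interpolate the end values of $\alpha$ by a form $\alpha^0$ with $|\alpha^0|^2>|\Theta|$. Apply Lemma \ref{le:edge} with $y=0$ and with $x$ the difference of the end values of $F$. This extends the solution over the edge, with $|\alpha|\geq|\alpha^0|$ and hence $|\alpha|>|\beta|$.
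\end{itemize}
Now apply Lemma \ref{le:ap} with $V=V_{j+1}$, followed by Lemma \ref{le:gp} if $\Gamma$ is discrete. We get a solution on $M$ that is as close as we like to the $j$-th one on $K_j$. It satisfies (a$_{j+1}$), (b$_{j+1}$) and
\begin{equation}\label{eq:open}
|\alpha|-|\beta|>|\tau|/\delta_j\ \text{ on }L_j,\qquad|f|>j\ \text{ on }E_j,\qquad f(p)\neq f(p')\ \text{ on }\Delta_j.
\end{equation}
This closes the induction.

Conditions \eqref{eq:open}, and (a$_j$) restricted to $K_j$, are strict inequalities on compact sets. If the successive errors are small enough, the sequence converges to a solution on $M$ that satisfies all of them. This gives (T1), (T3) and (T4). A divergent path crosses all but finitely many of the disjoint sets $\Ac_j$. By (L2), \eqref{eq:lower} and \eqref{eq:open}, each crossing contributes at least $1$ to the integral in (T2).
\end{proof}

Given $(h,\Hg)$ with $h$ non-constant, we apply the theorem with $\Theta=\Hg-Q_h$. If $\Theta\not\equiv0$ we take $\Xi=\Theta$, and then $f$ is complete by (T2) and \eqref{eq:lower}. If $\Theta\equiv0$ we take $\Xi=(\partial h_k)^2$ for a non-constant component $h_k$, so that $2|\re\sqrt\Xi|=|dh_k|$. In both cases $X=(f,h)$ is a complete extension with $\partial X$ nowhere zero. By (T1) and \eqref{eq:imm}, it is an immersion whenever $\Sigma\subset\Gamma$.

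\begin{corollary}\label{co:A}
Theorem A holds.
\end{corollary}

\begin{proof}
Let $\Gamma=\Sigma$ if $\Sigma$ is discrete, and $\Gamma=\emptyset$ otherwise. Let $\Delta$ be the real analytic set in (vi) if its dimension is at most one, and $\Delta=\emptyset$ otherwise. If $\Theta\not\equiv0$, choose $f_0$ with the prescribed flux. This takes care of (i), (v) and (vi). It remains to choose $K_j$ and $E_j$. We use the first of the following cases that applies, since its conclusion implies those of the later ones. If none applies, take any exhaustion by Runge regions transverse to $\Gamma$, and $E_j=\emptyset$.

\emph{Case 1: $h$ is almost proper.} We follow an idea of Bishop \cite{Bi}, also used in \cite{AL3}. Fix $p_0\in M$. Take increasing regular values $r_j>\max\{j,|h(p_0)|\}$ of $|h|$ that are not attained on $\Gamma$. Let $K_j$ be the component of $\{|h|\leq r_j\}$ containing $p_0$, and let $E_j$ be the union of the other components of this set that lie in $K_{j+1}$. These are compact regions, and the $K_j$ exhaust $M$. By the maximum principle for $|h|$, each $K_j$ is Runge, and then so is $K_j\cup E_j=K_{j+1}\cap\{|h|\leq r_j\}$. On $K_{j+1}\setminus K_j$ we have either $|h|>r_j$ or, by (T3), $|f|>j$. So $X$ is proper.

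\emph{Case 2: $h$ is unbounded on every end.} Put $O_j=\{|h|>j\}$. Start with a large connected Runge region. From each of its boundary circles, push a thin finger through the complement until it reaches $O_j$. This gives a smooth Runge region $K_j$, with $\partial K_j\cap\Gamma=\emptyset$, all of whose boundary circles meet $O_j$. The same is true of a slightly larger parallel region $K_j'$. From each circle of $\partial K_j'$ delete a short open arc contained in $O_j$. Thicken the remaining arcs to disjoint closed discs that miss $K_j$, and let $E_j$ be their union. Then $K_j\cup E_j$ is Runge. Choose $K_{j+1}$ in the same way, with $K_j'\cup E_j$ in its interior. By (T3),
\begin{equation}\label{eq:gate}
|f|>j\quad\text{on }\partial K_j'\setminus O_j.
\end{equation}
Thus $|X|>j$ on $\partial K_j'$, and $X$ is almost proper.

\emph{Case 3: $M$ has one end.} Choose $t_1<t_2$ in the range of a non-constant component $h_k$. The sets $\{h_k<t_1\}$ and $\{h_k>t_2\}$ are not relatively compact, by the maximum principle. The complement of a Runge region is connected. So we can repeat the construction of Case 2 with $O_j$ equal to these two sets alternately. By \eqref{eq:gate}, a divergent path on which $f$ is bounded visits both sets at arbitrarily late times. Hence $X$ has no finite limit along any divergent path.
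\end{proof}

\begin{corollary}\label{co:generic}
Let $n\geq4$. There is a residual set of harmonic maps $h:M\to\R^{n-2}$, in the compact-open topology, such that $(h,\Hg)$ has a proper extension for every $\Hg$. If $n\geq5$, the extension can be chosen to be an embedding.
\end{corollary}

\begin{proof}
Fix a compact set and a number $j$. The maps $h$ with $|h|>j$ on the boundary of some region containing that set form an open set. To see that it is dense, take a large Runge region $K$ and a slightly larger parallel one $K'$. Cover each circle of $\partial K'$ by two arcs. By Runge's theorem we can make $h_1$ large on the first arcs and $h_2$ large on the second ones, changing $h$ only slightly on $K$. So a generic $h$ is almost proper, and (iv) applies.

Next consider the map $(p,p')\mapsto h(p)-h(p')$ off the diagonal of $M\times M$, and the map $v\mapsto dh(v)$ on the unit tangent bundle. For generic $h$ both are transverse to $0$. Indeed, transversality on a compact set is an open condition. By Sard's theorem it holds for $h+T\circ\Phi$, where $\Phi:M\to\C^3$ is a holomorphic embedding and $T$ is almost any real linear map. If $n-2\geq3$, it follows that the set in (vi) has dimension at most one, and that $h$ has rank two off a closed discrete set. That set contains $\Sigma$, since $|Q_h|=|\partial h|^2$ on $\Sigma$. So (v) and (vi) apply as well.
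\end{proof}

\begin{corollary}\label{co:B}
Let $h$ be non-constant and let $\Hg$ be arbitrary.
\begin{enumerate}[\rm (I)]
\item If $\Sigma\neq M$ and $\Sigma$ has finitely many holes, or if $\Hg=Q_h$, then $(h,\Hg)$ extends to a complete immersion.
\item Suppose that $h(M)$ lies in a line and $\Hg=cQ_h$ with $c>1$. If $M=\C$ and $h$ is affine, there is a complete immersed extension. Otherwise no immersed extension is even weakly complete.
\end{enumerate}
By Lemma \ref{le:sigma}, Theorem B follows.
\end{corollary}

\begin{proof}
For (I), use Theorem \ref{th:main} with $f_0=0$. In the first case take $\Gamma=\Sigma$. In the second take $\Gamma=\emptyset$; then $|\alpha|>0=|\beta|$ everywhere and \eqref{eq:imm} applies.

In (II) we have $\Sigma=M$ and $\alpha\beta=(c-1)Q_h$. If $M=\C$ and $h$ is affine, take $\alpha=\lambda\,dz$ with $\lambda$ large. Then $f$ is a real affine isomorphism.

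Conversely, let $X$ be a weakly complete immersed extension. By \eqref{eq:imm}, after replacing $f$ by $\bar f$ if necessary, $|\alpha|>|\beta|$ on $M$. Since $|\partial h|^2=|\alpha\beta|/(c-1)$, the metric $|\partial X|^2$ is at most a constant times $|\alpha|^2$. So the flat metric $|\alpha|^2$ is complete, and a primitive $z$ of $\alpha$ identifies the universal cover of $M$ with $\C$. By Liouville's theorem, $\beta=\kappa\,dz$ for a constant $\kappa$ with $|\kappa|<1$. The lift of $f$ is $z+\bar\kappa\bar z$ plus a constant, which is injective. Hence the covering is trivial and $M=\C$. Finally, $Q_h$ is a constant multiple of $dz^2$, so $h$ is affine.
\end{proof}

We now turn to three free coordinates. The scheme of modifying two coordinates in turn comes from \cite{AL1}. Here we run it for an arbitrary Hopf differential, and we control derivatives together with values.

\begin{theorem}\label{th:three}
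Let $\Theta_0$ be a holomorphic quadratic differential and $\rho$ a positive smooth function on $M$. There is a harmonic map $Y:M\to\R^3$ with zero flux and $Q_Y=\Theta_0$ such that $M=U_1\cup U_2$, where
\[
U_k=U_k(Y)=\{Y_k>\rho\}\cap\{|\partial Y_k|>\rho|\tau|\}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal Y$ be the set of harmonic maps $Y:M\to\R^3$ with zero flux and $Q_Y=\Theta_0$ for which $\partial Y_1,\partial Y_2,\partial Y_3$ are linearly independent over $\C$. Let $Y\in\mathcal Y$ and $\{k,l,m\}=\{1,2,3\}$. Then $Y_k+iY_l$ is the map $f$ of a solution on $M$ for the data $\Theta=\Theta_0-(\partial Y_m)^2\not\equiv0$ and $f_0=0$. If we replace this solution by another that is close to it on some disc, we obtain a new element of $\mathcal Y$ with the same $Y_m$. Below, approximation of $Y$ includes its first derivatives.

\begin{claim}\label{cl:region}
Let $Y\in\mathcal Y$ and $k\in\{1,2\}$. Let $S\neq\emptyset$ and $E$ be disjoint regions with $S\cup E$ Runge. Then $Y$ can be approximated on $S$ by maps $\tilde Y\in\mathcal Y$ with $\tilde Y_{3-k}=Y_{3-k}$ and $E\subset U_k(\tilde Y)$.
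\end{claim}

\begin{proof}
On $S$, keep the solution given by $Y_k+iY_3$. On $E$, use $(\lambda\alpha^*,\beta^*/\lambda,\lambda F^*+c,G^*/\lambda)$, with the notation of $(*)$. For $\lambda>0$ large, and then $c>0$ large, we have $|\alpha+\beta|>2\rho|\tau|$ and $\re f>\rho$ on $E$. Apply Lemma \ref{le:ap}.
\end{proof}

\begin{claim}\label{cl:arc}
Let $Y\in\mathcal Y$ and let $K$ be a Runge region. Let $C$ be a finite union of disjoint smooth arcs, each meeting $K$ exactly at its initial point. Assume that the initial points lie in $U_1(Y)\cap U_2(Y)$ and that $\Theta=\Theta_0-(\partial Y_3)^2$ has no zeros on $C$. Then $Y$ can be approximated on $K$ by maps $\tilde Y\in\mathcal Y$ with $C\subset U_1(\tilde Y)\cap U_2(\tilde Y)$.
\end{claim}

\begin{proof}
We redefine, along each arc $\gamma:[0,1]\to C$, the solution given by $f=Y_1+iY_2$. Write $\alpha=A\,dt$, $\beta=B\,dt$, $q=AB$ and $r=2\rho|\tau(\gamma')|$. Then $f'=A+\bar B$, and we need
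\begin{equation}\label{eq:good}
\re f>\rho,\qquad\im f>\rho,\qquad|A\pm B|>r.
\end{equation}
These hold at $t=0$.

Suppose $|A(0)|\geq|B(0)|$. For large $\Lambda$, let $w:[0,1]\to\C\setminus\{0\}$ go radially from $A(0)$ to the circle of radius $\sqrt2\Lambda$, and then along this circle to $\Lambda(1+i)$. We have $|w\pm q(0)/w|>r(0)$ along the whole path. On the circle this holds because $\Lambda$ is large. On the radial part, $|w\pm q(0)/w|^2$ differs by a constant from $|w|^2+|q(0)|^2/|w|^2$, which increases because $|w|^2\geq|q(0)|$.

Replace $A(t)$ by $w(\min\{t/\delta,1\})$ and $B$ by $q/A$, keeping the initial values of $F$ and $G$. Choose first $\Lambda$ large and then $\delta$ small. Then \eqref{eq:good} holds on $[0,\delta]$ by continuity. It persists on $[\delta,1]$, where $A=\Lambda(1+i)$ and $B=O(1/\Lambda)$, so that $\re f$ and $\im f$ grow faster than $\rho$. Also $B/A=q/A^2$ is non-constant.

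If $|A(0)|<|B(0)|$, exchange the roles of $A$ and $B$, and end the path at $\Lambda(1-i)$. Finally, apply Lemma \ref{le:ap} on $K\cup C$.
\end{proof}

Say that $Y$ is \emph{good} on a region $K$ if $K\subset U_1\cup U_2$ and every component of $\partial K$ meets $U_1\cap U_2$. This is an open condition.

To start, let $Y_3$ be the real part of a non-constant holomorphic function such that $\Theta=\Theta_0-(\partial Y_3)^2\not\equiv0$. Take a coordinate disc $\{|z|<3\}$ on which $\Theta$ and $\partial Y_3$ have no zeros. On $K_1=\{|z|\leq1\}$ put $\alpha=\lambda\,dz/(z-2)$ and $\beta=\Theta/\alpha$. The forms $\alpha,\beta,\partial Y_3$ have different orders at $z=2$, so they are independent. Take $\lambda$ large and add a large multiple of $1+i$ to $F$. Lemma \ref{le:ap} then gives $Y\in\mathcal Y$ with $K_1\subset U_1\cap U_2$.

By exhausting $M$ and passing to the limit, it now suffices to prove the following. \emph{If $K\subset R^\circ$, where $K$ and $R$ are smooth connected Runge regions, then any $Y\in\mathcal Y$ that is good on $K$ can be approximated on $K$ by maps in $\mathcal Y$ that are good on $R$.}

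Choose finitely many disjoint closed arcs $I_\nu\subset\partial K\cap U_1$, at least one on each boundary circle, such that the closure $J$ of $\partial K\setminus\bigcup I_\nu$ lies in $U_2$. Their end points lie in $U_1\cap U_2$. Since $K$ is Runge, there are disjoint closed discs $D_\nu\subset R\setminus K^\circ$ such that $D_\nu\cap K=I_\nu$ and $D_\nu\cap\partial R$ is an arc. The rest of $\partial D_\nu$ consists of two smooth \emph{sides}, which run from the end points of $I_\nu$ to $\partial R$.

We may assume that every circle of $\partial R$ meets some $D_\nu$. Indeed, a circle that is missed lies in a component of $R\setminus(K\cup\bigcup D_\nu)$, and this component borders some side. So the circle can be reached by one more thin disc, based on a short arc of $\partial K\cap U_1\cap U_2$ next to the foot of that side. Let $C$ be the union of all the sides. After a small perturbation, $C$ avoids the zeros of $\Theta_0-(\partial Y_3)^2$.

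We modify $Y$ three times, each time preserving the inclusions already obtained.
\begin{enumerate}[\rm (1)]
\item By Claim \ref{cl:arc}, arrange that $C\subset U_1\cap U_2$.
\item Since $I_\nu\cup C\subset U_1$, there are closed discs $E_\nu\subset D_\nu\setminus(I_\nu\cup C)$ with $\overline{D_\nu\setminus E_\nu}\subset U_1$. Apply Claim \ref{cl:region} with $k=2$, $E=\bigcup E_\nu$, and $S$ a thin regular neighborhood of $K\cup C$. The set $U_1$ does not change. So now the region $K'=K\cup\bigcup D_\nu$ lies in $U_1\cup U_2$.
\item The frontier of $K'$ in $R$ is $J\cup C$. It lies in $U_2$ and consists of arcs with end points on $\partial R$. Remove from $R\setminus K'$ thin strips along these arcs, with closures in $U_2$, leaving a region $E$. The strips open into $M\setminus R$, so $K'\cup E$ is Runge. Apply Claim \ref{cl:region} with $k=1$ and $S=K'$. The set $U_2$ does not change, so now $R\subset U_1\cup U_2$.
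\end{enumerate}
Each circle of $\partial R$ meets $C\subset U_1\cap U_2$. Hence the resulting map is good on $R$.
\end{proof}

\begin{corollary}\label{co:C}
Theorem C holds.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:three} with $\Theta_0=\Hg-Q_g$ and with $\rho$ tending to infinity at the ends of $M$. Put $X=(Y,g)$. Then $\max\{X_1,X_2\}>\rho$ and $|\partial X|^2>\rho^2|\tau|^2$. By \eqref{eq:metric}, the induced metric is at least $2(\rho^2|\tau|^2-|\Hg|)$. All the assertions follow if $\rho$ is large enough at each point.
\end{proof}

\section{Some Counterexamples}\label{sec:ex}

The examples are stated for $n=3$. Adding zero coordinates to $h$ gives examples for every $n$. The first one shows that ``almost proper'' cannot be replaced by ``proper'' in Theorem A(iii), and that $n-3$ cannot be replaced by $n-2$ in Theorem C.

\begin{proposition}
On the unit disc $\D$, let $h$ be the unbounded function $\re\frac{1+z}{1-z}$. Then $(h,0)$ has no proper extension.
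\end{proposition}

\begin{proof}
The function $h$ is positive and has no critical points. So any extension is a conformal minimal immersion into $\{x_3>0\}$. By the halfspace theorem \cite{HM}, a connected properly immersed minimal surface of $\R^3$ contained in a halfspace is a plane. That plane would be horizontal, and $h$ would be constant.
\end{proof}

The second shows that the hypothesis in Theorem A(iii) cannot be omitted.

\begin{proposition}
Let $f:\D\to\C$ be harmonic, with integrable and zero-free Hopf differential. Then $f$ is bounded along some divergent path. In particular, $(\re z,0)$ has no almost proper extension on $\D$.
\end{proposition}

\begin{proof}
Write $f=F+\bar G$ with $F,G$ holomorphic and $F(0)=0$. Then $F'$ has no zeros and $\int_\D|F'G'|<\infty$. By the coarea formula, $\int|dG|$ is finite on almost every level set of $\re F$, and on almost every level set of $|F|$. So $G$ is bounded on each component of these level sets.

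If $F$ is bounded, take a component of such a level set of $\re F$. It is non-compact by the maximum principle, and it contains the required path.

If $F$ is unbounded, take such a level $r>|F'(0)|$ of $|F|$. Let $U\neq\D$ be the component of $\{|F|<r\}$ containing $0$. If $U$ were relatively compact, then $F:U\to r\D$ would be proper and unbranched, hence biholomorphic. The Schwarz lemma for its inverse would give $r\leq|F'(0)|$. So $U$ is not relatively compact. Consider the component of the smooth curve $\{|F|=r\}$ through a point of $\partial U\cap\D$. If it were a Jordan curve, we would have $|F|<r$ inside it and $|F|>r$ just outside, so $U$ would be its interior. Hence it is non-compact, and $f$ is bounded on it.
\end{proof}

The last one shows that Theorem B needs its hypothesis on the zeros of $\Hg$.

\begin{proposition}\label{pr:wp}
On $\C$ there is a pair $(h,\Hg)$, with $h$ non-constant and $\Sigma\neq\C$, that has no immersed extension at all.
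\end{proposition}

\begin{proof}
Let $\wp$ and $\sigma$ be the Weierstrass functions of the lattice $\Z+i\Z$. Define $h$ and $\Hg$ by $\partial h=\wp\sigma^2dz$ and $\Theta=\sigma^4dz^2$. The quotient $(\partial h)^2/\Theta=\wp^2$ is non-constant, so $\Sigma\neq\C$. The function $\wp$ is real on the grid $\{\re z\in\Z\}\cup\{\im z\in\Z\}$, so this connected set lies in $\Sigma$.

Suppose that there is an immersed extension. By \eqref{eq:imm} we may assume $|\alpha|>|\beta|$ on the grid. Since $\alpha\beta=\Theta$, the form $\alpha$ can vanish only at lattice points. These lie on the grid, so $\alpha$ has no zeros. Thus $\beta/\alpha$ is entire, and it is bounded by $1$ by the maximum principle on each square. It is therefore constant. It vanishes at $0$, so $\Theta\equiv0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Alarc\'on and I. Castro-Infantes, \emph{Interpolation by conformal minimal surfaces and directed holomorphic curves}, Anal. PDE 12 (2019), 561--604.

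\bibitem{AFL0} A. Alarc\'on, I. Fern\'andez and F. J. L\'opez, \emph{Complete minimal surfaces and harmonic functions}, Comment. Math. Helv. 87 (2012), 891--904.

\bibitem{AFL} A. Alarc\'on, I. Fern\'andez and F. J. L\'opez, \emph{Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\R^N$}, Calc. Var. Partial Differential Equations 47 (2013), 227--242; arXiv:1007.3124.

\bibitem{AFoL} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Embedded minimal surfaces in $\R^n$}, Math. Z. 283 (2016), 1--24.

\bibitem{Book} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Minimal Surfaces from a Complex Analytic Viewpoint}, Springer Monographs in Mathematics, Springer, 2021.

\bibitem{AL1} A. Alarc\'on and F. J. L\'opez, \emph{Minimal surfaces in $\R^3$ properly projecting into $\R^2$}, J. Differential Geom. 90 (2012), 351--381.

\bibitem{AL2} A. Alarc\'on and F. J. L\'opez, \emph{On harmonic quasiconformal immersions of surfaces in $\R^3$}, arXiv:1102.4260.

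\bibitem{AL3} A. Alarc\'on and F. J. L\'opez, \emph{Proper harmonic embeddings of open Riemann surfaces into $\R^4$}, arXiv:2206.03566.

\bibitem{AL4} A. Alarc\'on and F. J. L\'opez, \emph{Generic properties of minimal surfaces}, arXiv:2412.11563.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Bi} E. Bishop, \emph{Mappings of partially analytic spaces}, Amer. J. Math. 83 (1961), 209--242.

\bibitem{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{HM} D. Hoffman and W. H. Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990), 373--377.

\bibitem{JX} L. P. Jorge and F. Xavier, \emph{A complete minimal surface in $\R^3$ between two parallel planes}, Ann. of Math. 112 (1980), 203--206.

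\bibitem{LR} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal surfaces of genus zero}, J. Differential Geom. 33 (1991), 293--300.

\end{thebibliography}

\end{document}
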